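\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\age}{age}
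\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Chen-Ruan Cohomology of Wild Stacks]{Frobenius Action on the Chen-Ruan Cohomology of Wild Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the Chen-Ruan product for every smooth separated Deligne-Mumford stack over a finite field, tame or wild, and show that Rose's orbifold Frobenius preserves it. The product is associative when the stabilizers are supersolvable. We determine exactly which solvable stabilizers guarantee associativity, in terms of the ordinarity of three-point covers of the line. In every characteristic we give a projective orbifold whose Chen-Ruan cohomology admits no compatible ring structure with Poincar\'e duality.
\end{abstract}

\maketitle

\section{Introduction}

The Frobenius of a smooth variety over $\bF_q$ acts on its $\ell$-adic cohomology as a ring automorphism. For a smooth Deligne-Mumford stack $\sX$ there is a larger cohomology $H^*_{CR}(\ov\sX)$, due to Chen and Ruan \cite{CR} and developed algebraically in \cite{AGV}. It is the cohomology of the cyclotomic inertia stack, with degrees shifted by the age. The arithmetic Frobenius $\phi$ need not respect its product. Rose \cite[Prop.~1.1]{Ro} proved that the \emph{orbifold Frobenius}
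\begin{equation}\label{Forb}
F_{orb}(\alpha)=q^{-\age(\alpha)}\,\phi(\alpha)
\end{equation}
is a ring automorphism, provided that $\sX$ is proper, has a projective coarse space, and is \emph{tame}: the characteristic $p$ does not divide the order of any stabilizer.

The theory has since been extended in several directions. There are constructions of the product that use no curves \cite{JKK,EJK}, motivic versions in which the factor $q^{-\age}$ appears as a fractional Tate twist \cite{FTV,FN}, a Gromov-Witten theory in mixed characteristic \cite{Po}, and stable maps to tame Artin stacks \cite{AOV}. All of these concern tame stacks. For wild stacks Yasuda \cite{Yas} has developed motivic integration, which gives additive invariants.

The purpose of this article is to settle what happens to Rose's theorem without tameness. There are two difficulties. The stack of three-pointed constant maps can be singular, so its virtual class is no longer the Euler class of a bundle. And the stack of four-pointed constant maps need not be proper, so the usual proof of associativity is lost. The first difficulty can always be overcome.

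\begin{thm}\label{main}
Let $\sX$ be any smooth separated Deligne-Mumford stack of finite type over $\bF_q$. Twisted stable maps of degree zero define a graded, graded-commutative, unital product $\star$ on $H^*_{CR}(\ov\sX)$, and $F_{orb}$ is a graded automorphism of $(H^*_{CR}(\ov\sX),\star)$. The product extends the natural $H^*(\ov\sX)$-module structure, is compatible with the Poincar\'e pairing when $\sX$ is proper, and is the Chen-Ruan product when $\sX$ is tame.
\end{thm}

Associativity is governed by the stabilizers. For a finite group $G$, let $A(G)$ be the algebra which Theorem \ref{main} attaches to $BG$. Its structure constants count tamely ramified $G$-covers of $\bP^1$ with three branch points. We call $G$ \emph{ordinary} if the $\bF_p$-local systems on $\bP^1\setminus\{0,1,\infty\}$ which arise from chief factors of its subquotients are ordinary; see Definition \ref{ord}.

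\begin{thm}\label{assoc}
Consider the following conditions on a finite group $G$.
\begin{enumerate}
\item[(a)] The product $\star$ is associative for every $\sX$ as in Theorem \ref{main} whose geometric stabilizers are isomorphic to subgroups of $G$.
\item[(b)] $A(L)$ is associative for every subgroup $L\subset G$.
\item[(c)] $G$ is ordinary.
\end{enumerate}
Then \textup{(a)} and \textup{(b)} are equivalent. If $G$ is $p$-solvable, they follow from \textup{(c)}. If $G$ is solvable, all three are equivalent.
\end{thm}

Recall that a finite group is \emph{$p$-supersolvable} if each chief factor has order $p$ or order prime to $p$. Groups of order prime to $p$ have this property, so the first part of the next statement contains Rose's theorem. All supersolvable groups have it too, for instance the dihedral groups and the upper triangular subgroup of $GL_n(\bF_p)$.

\begin{cor}\label{super}\hfill
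\begin{enumerate}
\item If $\sX$ is as in Theorem \ref{main} and has $p$-supersolvable stabilizers, then $H^*_{CR}(\ov\sX)$ is a graded ring and $F_{orb}$ is a ring automorphism.
\item For $p=2$, a finite group satisfies \textup{(a)} if and only if it has a normal $2$-complement.
\end{enumerate}
\end{cor}

One might hope that a different product would give Rose's theorem for all stacks. This is not so, even if Frobenius is ignored.

\begin{thm}\label{nogo}
For every prime $p$ there is a smooth, proper, geometrically connected Deligne-Mumford stack $\sX$ over $\bF_p$, of some dimension $d$, with projective coarse space and trivial generic stabilizer, such that $H^*_{CR}(\ov\sX)$ has no associative graded product with both of these properties:
\begin{enumerate}
\item left and right multiplication by $H^*(\ov\sX)$ are given by the natural module structure;
\item the pairings $H^i_{CR}\times H^{2d-i}_{CR}\to H^{2d}_{CR}\cong\Ql$ are perfect.
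\end{enumerate}
\end{thm}

We do not know whether (b) and (c) are equivalent for all finite groups. We also keep Rose's vector space throughout, and say nothing about theories with additional wild sectors.

\emph{Conventions.} Put $k=\ov\bF_q$ and $\ov\sX=\sX\times_{\bF_q}k$. A \emph{stack} is a separated Deligne-Mumford stack of finite type over $\bF_q$ or $k$, and $\sX$ is smooth of pure dimension $d$. Chow groups have rational coefficients \cite{Vis}. Cohomology $H^*$ and Borel-Moore homology $H_*$ have coefficients in $\Ql$, with $\ell\neq p$, and so agree with those of the coarse space. The cycle map to $H_*$ is compatible with proper push-forward, \'etale pull-back, Chern classes, products and refined Gysin maps; see \cite{Ol2,Kh}. Tate twists are trivialized over $k$, except in Section \ref{frob}. To give meaning to \eqref{Forb} we fix a homomorphism $a\mapsto q^a$ from $\bQ$ to $\Ql^{\times}$ sending $1$ to $q$. A group element is \emph{$p$-regular}, and a group is a \emph{$p'$-group}, if its order is prime to $p$. Homomorphisms and cocycles of profinite groups are continuous. Three lemmas are proved in the appendix.

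\section{Inertia Stacks and $\ell$-adic Cohomology}

In this section we recall the graded vector space $H^*_{CR}$, whose definition does not need tameness. The cyclotomic inertia stack is
\[
\sI=\bigsqcup_{p\nmid r}\underline{\Hom}^{\rm rep}(B\mu_r,\sX).
\]
Let $\zeta=(\zeta_r)$ be a generator of $\hat\bZ'=\varprojlim_{p\nmid r}\mu_r(k)$. It identifies $\ov\sI$ with the stack of pairs $(x,g)$, where $g$ is a $p$-regular automorphism of $x$. Write $\iota$ for the involution $(x,g)\mapsto(x,g^{-1})$.

\'Etale locally on its coarse space, $\ov\sX$ has the form $[U/G]$ with $U$ smooth and affine and $G$ finite \cite[Lemma 2.2.3]{AV}. We call this a \emph{chart}. In a chart $\ov\sI=[\bigsqcup_g U^g/G]$, with $g$ running over the $p$-regular elements. Hence $\sI$ is smooth, and it is finite and unramified over $\sX$.

We write $T$ for any pull-back of $T_\sX$. On the part of $\sI$ indexed by $r$ it splits into $\mu_r$-eigenbundles $T_j$ of weights $0\le j<r$. Following \cite{JKK}, put
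\[
\Theta=\sum_j\frac jr\,[T_j]\in K^0(\sI)_\bQ,\qquad \age=\rk\Theta .
\]
If $N$ is the normal bundle of $\sI\to\sX$, then
\begin{equation}\label{theta}
\Theta+\iota^*\Theta=[N].
\end{equation}
Similarly, if a $p$-regular element $g$ of order $r$ acts on a vector space $M$ over a subfield of $k$, then $\age_M(g)$ is the sum of the numbers $j/r$ over its eigenvalues $\zeta_r^j$. We have $\age_M(g)+\age_M(g^{-1})=\dim M/M^g$.

\begin{defn}
Let $\sI_a\subset\sI$ be the open and closed substack of age $a$. For $i\in\bQ$ put $H^i_{CR}(\ov\sX)=\bigoplus_a H^{i-2a}(\ov\sI_a)$. The map $F_{orb}$ acts on $H^*(\ov\sI_a)$ as $q^{-a}\phi$. Signs are determined by the degree in $H^*(\ov\sI)$.
\end{defn}

\section{Tame Covers of the Line}

Here we collect what we need about fundamental groups. Call a surjection $\tilde\Gamma\to\Gamma$ of profinite groups a \emph{$p'$-equivalence} if, for each open subgroup $V\subset\Gamma$ with preimage $\tilde V$, the map $\tilde V\to V$ is an isomorphism on maximal prime-to-$p$ quotients. We use the following consequence.
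\begin{itemize}
\item[$(*)$] If $K$ is a normal $p'$-subgroup of a finite group $G$, then a homomorphism $\tilde\Gamma\to G$ factors through $\Gamma$ if and only if $\tilde\Gamma\to G/K$ does.
\end{itemize}
To see this, take $V$ to be the kernel of $\Gamma\to G/K$.

Let $\Pi$ be the tame fundamental group of $\bP^1_k\setminus\{0,1,\infty\}$. By Grothendieck's specialization theorem \cite[XIII, \S2]{SGA1}, there are inertia generators $\gamma_1,\gamma_2,\gamma_3$ at the three points with $\gamma_1\gamma_2\gamma_3=1$, such that the free profinite group on $\gamma_1,\gamma_2$ maps onto $\Pi$ by a $p'$-equivalence. Each inertia group is identified with $\hat\bZ'$ by its action on the tangent lines of covers. Kummer covers show that the three $\gamma_i$ correspond to the same generator, and we take this to be $\zeta$.

\begin{defn}
A pair $(g,h)$ in a finite group $G$ is \emph{tame} if some homomorphism $\Pi\to G$ sends $(\gamma_1,\gamma_2)$ to $(g,h)$. Define a bilinear product on $\bQ[G]$ by $g\circ h=gh$ if $(g,h)$ is tame, and $g\circ h=0$ otherwise. Let $A(G)$ be the subalgebra spanned by the sums $K_c$ of the $p$-regular conjugacy classes $c$.
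\end{defn}

If $(g,h)$ is tame, then $g$, $h$ and $gh$ are $p$-regular. A pair which generates a $p'$-group is tame. The symmetries of $(\bP^1;0,1,\infty)$ show that $A(G)$ is commutative. By $(*)$, if $K$ is a normal $p'$-subgroup, then $A(G/K)$ is a quotient algebra of $A(G)$.

Normal $p$-subgroups are controlled by generalized Hasse-Witt invariants. The next lemma is a version of well-known facts; compare \cite{PS,Bouw,Borne}. Let $\Gamma$ be the tame fundamental group of a line with $n\ge3$ punctures over an algebraically closed extension of $k$. Let $\gamma_1,\dots,\gamma_n$ be inertia generators corresponding to $\zeta$. For a finite-dimensional representation $M$ of $\Gamma$ over a subfield of $k$, with open kernel, put
\[
a(M)=\sum_i\age_M(\gamma_i),\qquad \delta(M)=a(M)-\dim Z^1(\Gamma,M).
\]
For sufficiently divisible indices prime to $p$, $M$ is a local system on the root stack $\sC$ of the line at the punctures. Let $E_M=M\otimes\sO_\sC$ be the associated vector bundle.

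\begin{lem}\label{HW}\hfill
\begin{enumerate}
\item $a(M)=\dim M/M^\Gamma+h^1(\sC,E_M)$, and $\delta(M)\ge0$.
\item If $M$ is a representation over $\bF_p$, then $H^2(\Gamma,M)=0$, and $\delta(M)$ is the dimension of the part of $H^1(\sC,E_M)$ on which Frobenius is nilpotent. On such representations $\delta$ is additive in short exact sequences.
\end{enumerate}
\end{lem}
\begin{proof} This is proved in the appendix. \end{proof}

For a representation $M$ of $G$ and a homomorphism $\rho:\Gamma\to G$, we write $M_\rho$ for the resulting representation of $\Gamma$. Let $P$ be a normal $p$-subgroup of $G$, and let $M$ be the direct sum of the factors of a $G$-chief series of $P$. It is an $\bF_p[G/P]$-module. Lifting through one factor at a time, and using the vanishing of $H^2$, we find for every $\rho:\Gamma\to G/P$ that
\begin{equation}\label{lifts}
\#\{\text{lifts of $\rho$ to $G$}\}=p^{\,a(M_\rho)-\delta(M_\rho)}.
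\end{equation}

\begin{defn}\label{ord}
A finite group $G$ is \emph{ordinary} if $\delta(M_\rho)=0$ whenever $H$ is a subquotient of $G$, $M$ is a minimal normal subgroup of $H$ which is a $p$-group, and $\rho:\Pi\to H/M$ is a homomorphism.
\end{defn}

Subquotients of ordinary groups are ordinary. Suppose that an $\bF_p$-representation $M$ of $\Pi$ is trivialized by a Galois cover $D\to\bP^1$ whose group $L$ is a $p'$-quotient of $\Pi$. Then $H^1(\sC,E_M)=(H^1(D,\sO_D)\otimes M)^L$. So $\delta(M)=0$ if the curve $D$ is ordinary, and for $M=\bF_p[L]$ the converse holds. This explains the name.

\begin{ex}\label{fermat}
A $p$-supersolvable group is ordinary. Indeed, its subquotients are $p$-supersolvable, so each $M$ in Definition \ref{ord} has order $p$. Hence $M_\rho$ is trivialized by the Fermat curve $D$ of degree $p-1$, which is well known to be ordinary. Explicitly, $H^1(D,\sO_D)$ has the basis $x^{-a}y^{-b}z^{-c}$ with $a,b,c\ge1$ and $a+b+c=p-1$. In this basis Frobenius is diagonal, with the nonzero entries $(p-1)!/(a!\,b!\,c!)$.
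\end{ex}

\begin{ex}
Let $p=2$ and $G=A_4$. The cyclic covers of degree three branched within $\{0,1,\infty\}$ are rational or supersingular, so they have no \'etale double covers. Thus every tame pair in $G$ generates a cyclic group. If $x,y$ are the sums of the two classes of $3$-cycles, then $x\circ x=y$, $y\circ y=x$ and $x\circ y=4$. So $(x\circ x)\circ y=x$, whereas $x\circ(x\circ y)=4x$.
\end{ex}

\section{Product Structure}

In this section we construct the product. The main point is to control the normal cone of the fixed scheme of a wild group.

\subsection*{Stable maps}
For $\mathbf r=(r_1,r_2,r_3)$ prime to $p$, let $\sC_{\mathbf r}$ be the root stack of $\bP^1_{\bF_q}$ with these indices at $0,1,\infty$. Let $\sK$ be the disjoint union over $\mathbf r$ of the stacks of representable maps $\sC_{\mathbf r}\times S\to\sX$ whose composite to the coarse space of $\sX$ factors through $S$. These are the three-pointed twisted stable maps of genus and degree zero. Restriction to the three gerbes $B\mu_{r_i}\subset\sC_{\mathbf r}$ gives maps $e_i:\sK\to\sI$ over $\bF_q$. Put $\check e_3=\iota\circ e_3$.

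\begin{lem}\label{moduli}
$\sK$ is a stack in our sense. Its base change $\ov\sK$ is the stack of triples $(x,g,h)$, where $(g,h)$ is a pair of automorphisms of $x$ which is tame at each geometric point. The maps $e_1,e_2,\check e_3$ send this triple to $(x,g)$, $(x,h)$, $(x,gh)$.
\end{lem}
\begin{proof} This is proved in the appendix. \end{proof}

In a chart, $\ov\sK=[\bigsqcup U^{\langle g,h\rangle}/G]$, with the union over tame pairs. So $\sK$ is finite and unramified over $\sX$, and over $\sI$ by each $e_i$. It may be singular and non-reduced.

\subsection*{Virtual classes}
A finite unramified map $j:Z\to Y$, with $Y$ smooth, has a conormal sheaf, a normal cone and a Segre class $s(Z,Y)$ \cite{Vis}. We use two standard facts.
\begin{itemize}
\item[(V1)] Let $F$ be a vector bundle on $Z$ with a surjection from $F^\vee$ to the conormal sheaf. Then there is a virtual pull-back $j^!$, which commutes with the Gysin maps of regular local immersions. For $Y'\to Y$ with $Y'$ of pure dimension,
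\[
j^![Y']=\{c(F)\cap s(Z\times_YY',Y')\}_{\dim Y'-\rk F}.
\]
See \cite[Ex.~17.6.4]{Ful} and, for stacks, \cite{Ma}.
\item[(V2)] The class $c(T_Y)\cap s(Z,Y)$ depends only on $Z$. This is \cite[Ex.~4.2.6]{Ful}. Its proof compares two choices of $Y$ with their product by exact sequences of cones, and applies equally to stacks.
\end{itemize}
Using $\sK\xrightarrow{e_3}\sI\to\sX$, we define a class over $\bF_q$ by
\begin{equation}\label{vir}
[\sK]^{\vir}=\Big\{c\Big(\sum_{i=1}^3e_i^*\Theta\Big)\cap s(\sK,\sX)\Big\}_{d-\sum\age\circ e_i}.
\end{equation}
This is modelled on Siebert's formula for virtual classes \cite[Thm.~4.6]{Si}. The next lemma shows that it is a virtual pull-back. The projective module in the proof is suggested by Nakajima's form of the Chevalley-Weil formula \cite{Na}.

\begin{lem}\label{obs}
For each $i$ there is a vector bundle $F_i$ on $\ov\sK$, with class $\sum_je_j^*\Theta-e_i^*N$ in $K^0(\ov\sK)_\bQ$, whose dual surjects onto the conormal sheaf of $e_i$. Consequently $[\ov\sK]^{\vir}=e_i^![\ov\sI]$.
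\end{lem}

\begin{proof}
We work on a connected component of $\ov\sK$. There the kernel of $\Pi\to\Aut(x)$ is constant. Let $L$ be the quotient of $\Pi$ by this kernel and $g_j\in L$ the image of $\gamma_j$. The group $L$ acts linearly on $T$ and on $\Omega=T^\vee$.

Let $\mathfrak i\subset kL$ be the augmentation ideal and put $J=kL(g_i-1)$. The module $J$ is induced from the augmentation ideal of the $p'$-group $\langle g_i\rangle$. So it is projective, hence injective, and $\mathfrak i\cong J\oplus\mathfrak i/J$. For a simple $kL$-module $M$ we have $\Hom_L(\mathfrak i,M)=Z^1(L,M)\subset Z^1(\Pi,M)$. By Lemma \ref{HW}(1),
\[
n_M:=a(M)-\dim\Hom_L(J,M)\ \ge\ \dim\Hom_L(\mathfrak i/J,M),
\]
and $n_M$ is an integer. Let $P_M$ be the projective cover of $M$ and put $Q=\bigoplus_M P_M^{n_M}$. The projective cover of $\mathfrak i/J$ is a summand of $Q$, so $Q$ surjects onto $\mathfrak i/J$. Put $F_i=\mathcal Hom_L(Q,T)$. This is a vector bundle because $Q$ is projective.

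Let $r_j$ be the order of $g_j$, and let $\chi_j$ be the character of $\langle g_j\rangle$ with $\chi_j(g_j)=\zeta_{r_j}$. In the rational Grothendieck group of projective $kL$-modules,
\[
[Q]+[J]=\sum_{j=1}^3\sum_{s=0}^{r_j-1}\frac s{r_j}\,[\Ind_{\langle g_j\rangle}^L\chi_j^s].
\]
Indeed, $\dim\Hom_L(-,M)$ takes the value $a(M)$ on both sides for each simple $M$, and these values determine the class. Applying $\mathcal Hom_L(-,T)$ gives $[F_i]+e_i^*[N]=\sum_je_j^*\Theta$.

It remains to find the surjection. In a chart, let $\mathfrak a\supset\mathfrak b$ be the ideals of $U^L\subset U^{g_i}$ in $U$. For $h\in L$, the map $f\mapsto h^{-1}f-f$ is a derivation $\sO_U\to\mathfrak a/\mathfrak a^2$. We obtain a linear map
\[
\mathfrak i\otimes_k\Omega\to\mathfrak a/\mathfrak a^2,\qquad (h-1)\otimes df\mapsto h^{-1}f-f .
\]
It is surjective, since these differences generate $\mathfrak a$. It is $L$-invariant, since $u(h-1)\otimes d(uf)$ maps to $(h^{-1}f-uf)-(f-uf)=h^{-1}f-f$. In particular it sends $J\otimes\Omega$ into the image of $\mathfrak b$. It is also independent of the chart. Indeed, the full inertia stack is a base change of the diagonal of $\ov\sX$, whose conormal sheaf is $\Omega$, and the component indexed by $h$ is the map of conormal sheaves induced by the automorphism $h$. We therefore get global surjections
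\[
F_i^\vee=(Q\otimes\Omega)_L\to(\mathfrak i/J\otimes\Omega)_L\to\mathfrak a/(\mathfrak a^2+\mathfrak b),
\]
and the last term is the conormal sheaf of $e_i$.

Finally, (V2) gives $s(\ov\sK,\ov\sX)=c(e_i^*N)^{-1}\cap s(\ov\sK,\ov\sI)$. So \eqref{vir} is the formula (V1) for $e_i^![\ov\sI]$.
\end{proof}

\subsection*{The product}
Identify $H_*(\ov\sI)$ with $H^*(\ov\sI)$ by Poincar\'e duality. Since $\check e_3$ is finite, we may define
\[
\alpha_1\star\alpha_2=\check e_{3*}\big(e_1^*\alpha_1\cup e_2^*\alpha_2\cap[\ov\sK]^{\vir}\big).
\]
For $\sX=BG$ the space $H^*(\ov\sI)$ consists of class functions on the $p$-regular elements, and $\check e_{3*}$ is summation over fibers. So we obtain the algebra $A(G)\otimes\Ql$.

\begin{prop}\label{basic}
The product $\star$ has all the properties stated in Theorem \ref{main} which do not involve $F_{orb}$.
\end{prop}

\begin{proof}
Consider the part of $\sK$ on which $e_1,e_2,\check e_3$ have ages $a,b,c$. By \eqref{theta},
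\begin{equation}\label{rank}
\rk F_3=a+b-c
\end{equation}
there. This part of $\sK$ therefore raises ordinary cohomological degree by $2(a+b-c)$, and so $\star$ is graded.

The symmetries of $(\bP^1;0,1,\infty)$ act on $\ov\sK$ and permute the $e_i$. They preserve \eqref{vir}, because the three maps $\ov\sK\to\ov\sX$ are isomorphic. Hence $\star$ is graded-commutative. If $\sX$ is proper, the perfect pairing $\langle\alpha,\beta\rangle=\int_{\ov\sI}\alpha\cup\iota^*\beta$ satisfies
\[
\langle\alpha_1\star\alpha_2,\alpha_3\rangle=\int_{[\ov\sK]^{\vir}}e_1^*\alpha_1\cup e_2^*\alpha_2\cup e_3^*\alpha_3=\langle\alpha_1,\alpha_2\star\alpha_3\rangle .
\]
The triples $(x,1,h)$ form a copy of $\ov\sI$ on which $F_3=0$. So $H^*(\ov\sX)$ acts by pull-back and cup product, and $1$ is a unit.

Suppose $\sX$ is tame, and let $L$ be as in the proof of Lemma \ref{obs}. Then $\ov\sK$ is smooth, with normal bundle $T/T^L$ in $\ov\sX$. Write $T=\bigoplus_M M\otimes T_M$ over the simple $kL$-modules. The obstruction bundle of Chen and Ruan is $\bigoplus_M H^1(\sC,E_M)\otimes T_M$. By Lemma \ref{HW}(1) its class is $\sum e_i^*\Theta-[T/T^L]$, as in \cite{JKK}. So \eqref{vir} is its top Chern class, which is the virtual class used in \cite{Ro}.
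\end{proof}

\section{Frobenius Actions}\label{frob}

The bundles $F_i$ were constructed only over $k$, but the class \eqref{vir} is defined over $\bF_q$. As in \cite{Ro}, this determines how Frobenius interacts with the product.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{basic} only the claim about $F_{orb}$ remains. Each $\sI_a$ is defined over $\bF_q$, so $F_{orb}$ is a graded linear automorphism.

The part of $\sK$ on which $e_1,e_2,\check e_3$ have ages $a,b,c$ is defined over $\bF_q$. So are the evaluation maps and the virtual class. A $v$-dimensional cycle over $\bF_q$ has a Galois invariant class in $H_{2v}(\ov\sK)(-v)$. On an $n$-dimensional part of $\sI$, Poincar\'e duality is an equivariant isomorphism $H_i\cong H^{2n-i}(n)$. By \eqref{rank} we have $n-v=a+b-c$, an integer which we call $r$. So the age $c$ component of the product is a Galois equivariant map
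\[
H^i(\ov\sI_a)\otimes H^j(\ov\sI_b)\to H^{i+j+2r}(\ov\sI_c)(r).
\]
The arithmetic Frobenius acts on $\Ql(r)$ by $q^r$. For $\alpha_1,\alpha_2$ of ages $a,b$ this gives
\[
(\phi\alpha_1\star\phi\alpha_2)_c=q^{a+b-c}\,\phi\big((\alpha_1\star\alpha_2)_c\big).
\]
Multiplying by $q^{-a-b}$ and summing over $c$ gives $F_{orb}\alpha_1\star F_{orb}\alpha_2=F_{orb}(\alpha_1\star\alpha_2)$.
\end{proof}

\begin{rem}
Since $\sI$ is smooth, Behrend's trace formula \cite{Be} applies to each $\sI_a$. So the formula behind Rose's orbifold zeta function also holds for wild stacks:
\[
\sum_i(-1)^i\operatorname{Tr}(F_{orb}\mid H^i(\ov\sI))=\sum_{\xi\in[\sI(\bF_q)]}\frac{q^{-\age(\xi)-\dim_\xi\sI}}{\#\Aut(\xi)} .
\]
\end{rem}

\section{Associativity}

We now reduce associativity to a counting problem in the stabilizers. The argument uses no moduli of four-pointed curves.

\begin{prop}\label{local}
Suppose that $A(L)$ is associative for every subgroup $L$ of every geometric stabilizer of $\sX$. Then $\star$ is associative.
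\end{prop}

Let $\sW$ be the $k$-stack of tuples $(x,g_1,\dots,g_4)$, where the $g_i$ are $p$-regular automorphisms of $x$ with product $1$. It has evaluation maps $e_i$ to $\ov\sI$. Put $\check e_4=\iota\circ e_4$ and
\[
v=\Big\{c\Big(\sum_{i=1}^4e_i^*\Theta\Big)\cap s(\sW,\ov\sX)\Big\}_{d-\sum\age\circ e_i}.
\]
Let $\sL\subset\sW$ be the locus where $(g_1,g_2)$ and $(g_1g_2,g_3)$ are tame. Let $\sR$ be the locus where $(g_2,g_3)$ and $(g_1,g_2g_3)$ are tame. Both are open and closed. Let $\epsilon=1_\sL-1_\sR$ be the difference of their indicator functions.

\begin{lem}\label{glue}
Put $\xi=e_1^*\alpha_1\cup e_2^*\alpha_2\cup e_3^*\alpha_3\cap v$. Then
\[
(\alpha_1\star\alpha_2)\star\alpha_3-\alpha_1\star(\alpha_2\star\alpha_3)=\check e_{4*}(\epsilon\,\xi).
\]
\end{lem}

\begin{proof}
The stack $\sL$ is the fiber product of $\check e_3:\ov\sK\to\ov\sI$ and $e_1:\ov\sK\to\ov\sI$. Let $\Delta$ be the diagonal of $\ov\sI$. By the rule for composing correspondences,
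\[
(\alpha_1\star\alpha_2)\star\alpha_3=\check e_{4*}\Big(e_1^*\alpha_1\cup e_2^*\alpha_2\cup e_3^*\alpha_3\cap\Delta^!\big([\ov\sK]^{\vir}\times[\ov\sK]^{\vir}\big)\Big).
\]
Equip $j=\check e_3\times e_1$ with the bundle $F=F_3\boxplus F_1$. Segre classes are multiplicative for products, so Lemma \ref{obs} gives $[\ov\sK]^{\vir}\times[\ov\sK]^{\vir}=j^![\ov\sI\times\ov\sI]$. By (V1),
\[
\Delta^!j^![\ov\sI\times\ov\sI]=j^![\ov\sI]=\{c(F)\cap s(\sL,\ov\sI)\}_{\dim\ov\sI-\rk F},
\]
where $\sL\to\ov\sI$ is given by $g_1g_2$. By \eqref{theta}, the class of $F$ on $\sL$ is $\sum_{i=1}^4e_i^*\Theta-N$, with $N$ pulled back along this map. By (V2), the last displayed class is $v|_\sL$. The same argument for the other bracketing gives $v|_\sR$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The idea is that $\xi$ depends only on the group $L=\langle g_1,g_2,g_3\rangle$ and the conjugacy classes of the $g_i$ in $L$.

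Let $\sS$ be the stack of tuples $(x,L,c_1,\dots,c_4)$. Here $L\subset\underline{\Aut}(x)$ is a closed subgroup scheme which is finite \'etale over the base, and each $c_i\subset L$ is open and closed and is a $p$-regular conjugacy class in every geometric fiber. In a chart, $\sS=[\bigsqcup_{(L,c)}U^L/G]$. Let $\sS_i$ parametrize such a tuple together with a section of $c_i$. There are natural maps
\[
\sW\xrightarrow{u_i}\sS_i\xrightarrow{w_i}\sS ,
\]
whose composite $u$ does not depend on $i$. In a chart one sees that they are finite and \'etale. The map $e_i$ factors through $u_i$.

The group $L$ acts by automorphisms of $(x,L,c_1,\dots,c_4)$ and is transitive on $c_i$. So $w_i$ is bijective on isomorphism classes of geometric points, and induces a universal homeomorphism of coarse spaces. Therefore $w_i^*$ is an isomorphism on $H^*$, and $w_{i*}$ is an isomorphism on $H_*$.

It follows that $e_i^*H^*(\ov\sI)\subset u^*H^*(\sS)$. This applies to the classes $e_i^*\alpha_i$ and to the Chern classes of $e_i^*\Theta$. Since $u$ is \'etale, $s(\sW,\ov\sX)=u^*s(\sS,\ov\sX)$. The ages are also functions on $\sS$. Hence $\xi=u^*\theta$ for some $\theta\in H_*(\sS)$, and
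\[
w_{4*}u_{4*}(\epsilon\,\xi)=u_*(\epsilon\,u^*\theta)=\nu\,\theta ,
\]
where $\nu$ is the locally constant function obtained by summing $\epsilon$ over the fibers of $u$. Its value $\nu(L,c)$ is the sum of $\epsilon(g_1,g_2,g_3)$ over the tuples in $c_1\times\dots\times c_4$ which have product $1$ and generate $L$.

We show that $\nu(L,c)=0$ by induction on $\#L$. Without the condition of generating $L$, the sum is the total coefficient of the elements of $c_4^{-1}$ in
\[
(K_{c_1}\circ K_{c_2})\circ K_{c_3}-K_{c_1}\circ(K_{c_2}\circ K_{c_3})\in A(L),
\]
which is zero by hypothesis. The tuples which generate a given proper subgroup $L'$ contribute a sum of numbers $\nu(L',c')$, and these vanish by induction. So $\nu=0$.

As $w_{4*}$ is injective, $u_{4*}(\epsilon\,\xi)=0$. As $\check e_4$ factors through $u_4$, Lemma \ref{glue} finishes the proof.
\end{proof}

This proves that (b) implies (a) in Theorem \ref{assoc}. For the converse, take $\sX=BL$.

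\section{Ordinary Groups}

In this section we compare conditions (b) and (c) of Theorem \ref{assoc}.

\subsection*{Sufficiency}
Let $\Pi_4$ be the tame fundamental group of the geometric generic four-pointed line. Let $\Pi_0$ be the profinite amalgam of two copies of $\Pi$ over $\hat\bZ'$ for which a homomorphism $\Pi_0\to G$ is a pair $\rho_1,\rho_2:\Pi\to G$ with $\rho_1(\gamma_3)\rho_2(\gamma_1)=1$. This is the admissible fundamental group of a singular stable four-pointed curve of genus zero.

We use the specialization theorem for admissible covers \cite{Sa}, \cite[Thm.~2.2]{Vid}. For each of the three degenerations of the four-pointed line, it provides a $p'$-equivalence $\Pi_4\to\Pi_0$. This map sends the inertia generators corresponding to $\zeta$ to conjugates of the four generators $\gamma_i$ at the marked points.

\begin{prop}\label{suff}
If $G$ is $p$-solvable and ordinary, then $A(G)$ is associative.
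\end{prop}

\begin{proof}
Fix a degeneration. We claim that every $\rho:\Pi_4\to G$ factors through $\Pi_0$. Let $M$ be a minimal normal subgroup of $G$. By induction on $\#G$, the map $\bar\rho:\Pi_4\to G/M$ factors through $\Pi_0$, say as $(\bar\rho_1,\bar\rho_2)$. If $M$ is a $p'$-group, the claim follows from $(*)$.

Otherwise $M$ is an elementary abelian $p$-group. By \eqref{lifts}, both $\bar\rho_i$ lift to $G$. Since $H^1(\hat\bZ',M)=0$, we may conjugate one lift by an element of $M$ so that the two agree on $\hat\bZ'$. So $\bar\rho$ has a lift which factors through $\Pi_0$, and $\rho$ differs from this lift by an element of $Z^1(\Pi_4,M)$. It suffices to show that the injection $Z^1(\Pi_0,M)\to Z^1(\Pi_4,M)$ is onto.

Put $g=\bar\rho_2(\gamma_1)$. The space $Z^1(\Pi_0,M)$ is the fiber product of the two spaces $Z^1(\Pi,M_{\bar\rho_i})$ over $Z^1(\hat\bZ',M)\cong M/M^g$. As $G$ is ordinary,
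\begin{align*}
\dim Z^1(\Pi_0,M)&\ge a(M_{\bar\rho_1})+a(M_{\bar\rho_2})-\age_M(g)-\age_M(g^{-1})\\
&=a(M_{\bar\rho})\ \ge\ \dim Z^1(\Pi_4,M).
\end{align*}
The last step is Lemma \ref{HW}(1). This proves the claim.

Now count the homomorphisms $\Pi_4\to G$ with inertia generators in given classes $c_1,\dots,c_4$. The degeneration $(12|34)$ shows that their number is the total coefficient of $c_4^{-1}$ in $(K_{c_1}\circ K_{c_2})\circ K_{c_3}$. The degeneration $(23|14)$ shows the same for $(K_{c_2}\circ K_{c_3})\circ K_{c_1}$. Since $A(G)$ is commutative, it is associative.
\end{proof}

\subsection*{Necessity}
We will see that a failure of ordinarity lowers some structure constants of an associative algebra and raises none. The following lemma rules this out. It is based on the Frobenius-Perron theory of graded fusion rings; compare \cite[\S8]{ENO}.

\begin{lem}\label{PF}
Let $V$ be a real vector space graded by a finite abelian group, with a finite homogeneous basis $(x_a)$ and an involution $a\mapsto\bar a$ of the index set. Let $\circ$ and $\circ'$ be graded, commutative, associative products on $V$ with the same unit $x_1$. Suppose that
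\begin{enumerate}
\item their structure constants satisfy $0\le m'^{\,c}_{ab}\le m^c_{ab}$;
\item $m'^{\,1}_{ab}=m^1_{ab}$, and this number is nonzero exactly when $b=\bar a$;
\item the two products agree on the part of degree zero.
\end{enumerate}
Then the two products are equal.
\end{lem}
\begin{proof} This is proved in the appendix. \end{proof}

\begin{prop}\label{nec}
If $G$ is solvable and $A(L)$ is associative for all $L\subset G$, then $G$ is ordinary.
\end{prop}

\begin{proof}
Let $G$ be a counterexample of least order, so that its proper subgroups are ordinary. Let $K$ be maximal among the normal subgroups for which $G/K$ is not ordinary. Then all proper subquotients of $G/K$ are ordinary. Hence $G/K$ has a minimal normal $p$-subgroup $M_0$, with ordinary quotient $\bar G$, and there is $\rho_0:\Pi\to\bar G$ with $\delta((M_0)_{\rho_0})>0$.

No proper subgroup of $G$ maps onto $G/K$. So $K$ lies in the Frattini subgroup and is nilpotent. Let $G_1$ be the quotient of $G$ by the $p'$-part of $K$. Then $A(G_1)$ is associative, being a quotient of $A(G)$. The proper subgroups of $G_1$ are ordinary, and $\bar G=G_1/P$ for a normal $p$-subgroup $P$. Let $M$ be the sum of the $G_1$-chief factors of $P$; one of these is $M_0$. For a tame pair $(g,h)$ in $\bar G$, with homomorphism $\rho$, put $\delta(g,h)=\delta(M_\rho)\ge0$. This function is not identically zero.

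We note two cases in which it vanishes. First, $\delta(g,g^{-1})=0$, because then $a(M_\rho)=\dim M/M^g$ and Lemma \ref{HW} gives $H^1(\sC,E_{M_\rho})=0$. In particular $\bar G\ne1$. Second, $\delta(g,h)=0$ if $\langle g,h\rangle\neq\bar G$. Indeed, the preimage $L\subset G_1$ of $\langle g,h\rangle$ is then ordinary, $\rho$ lifts to $L$ by \eqref{lifts}, the composition factors of $M_\rho$ are chief factors of $L$, and $\delta$ is additive.

Define a second product on the vector space $A(\bar G)$ by setting $g\circ'h=p^{-\delta(g,h)}gh$ for tame pairs, and $g\circ'h=0$ otherwise. We claim that the resulting algebra is isomorphic to $A(G_1)$.

Write $\age$ for $\age_M$. The group $\hat\bZ'$ has no higher cohomology with $p$-torsion coefficients. Hence the $p$-regular lifts to $G_1$ of a $p$-regular $g\in\bar G$ form one $P$-conjugacy class, of size $p^{\age(g)+\age(g^{-1})}$. So the $p$-regular classes $c$ of $\bar G$ correspond bijectively to those of $G_1$, which we denote by $\tilde c$. Let $\psi$ be the linear map sending a $p$-regular lift of $g$ to $p^{-\age(g^{-1})}g$. Then $\psi(K_{\tilde c})=p^{\age(c)}K_c$. By \eqref{lifts}, a tame pair $(g,h)$ in $\bar G$ has $p^{\age(g)+\age(h)+\age((gh)^{-1})-\delta(g,h)}$ tame lifts. Therefore
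\[
\psi(K_{\tilde b}\circ K_{\tilde c})=p^{\age(b)+\age(c)}\,K_b\circ'K_c=\psi(K_{\tilde b})\circ'\psi(K_{\tilde c}),
\]
which proves the claim.

Thus $\circ'$ is associative, and so is $\circ$ by Proposition \ref{suff}. Grade both by the abelianization of $\bar G$. As $\bar G$ is solvable and nontrivial, its commutator subgroup is proper, so the products agree in degree zero. Lemma \ref{PF} now applies to the basis of class sums, with $\bar c=c^{-1}$, and shows that the products are equal. Hence $\delta$ vanishes on all tame pairs, a contradiction.
\end{proof}

The hypotheses of Proposition \ref{suff} pass to subgroups. So Propositions \ref{suff} and \ref{nec} complete the proof of Theorem \ref{assoc}.

\begin{proof}[Proof of Corollary \ref{super}]
Part (1) follows from Theorem \ref{main}, Example \ref{fermat}, and Propositions \ref{suff} and \ref{local}. A group with a normal $2$-complement is $2$-supersolvable, which gives one direction of (2).

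For the converse, let $p$ be arbitrary and let $G$ satisfy (a). Let $g$ be a $p$-regular element which normalizes a $p$-subgroup $P$. We show that $g^{p-1}$ centralizes $P$. The group $P\langle g\rangle$ is solvable, hence ordinary by Proposition \ref{nec}. Let $M$ be one of its chief factors in $P$, and let $\chi$ be a character of $\langle g\rangle$ occurring in $M\otimes k$. Then $\chi^p$ also occurs. Since $\delta\ge0$ on each summand, $\delta(\chi_\rho)=\delta(\chi^p_\rho)=0$ for every $\rho:\Pi\to\langle g\rangle$. These two representations are Galois conjugate, so their spaces of cocycles have equal dimension. Hence $a(\chi_\rho)=a(\chi^p_\rho)$.

Every pair in $\langle g\rangle$ is tame. So $f=\age_\chi-\age_{\chi^p}$ satisfies $f(x)+f(y)+f((xy)^{-1})=0$ for all $x,y\in\langle g\rangle$. It is therefore a homomorphism from a finite group to $\bQ$, and vanishes. Thus $\chi^p=\chi$. So $g^{p-1}$ acts trivially on each chief factor in $P$, and being $p$-regular it centralizes $P$. For $p=2$, the normal complement theorem of Frobenius now gives (2).
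\end{proof}

\section{An Orbifold with No Chen-Ruan Ring}

In this section we prove Theorem \ref{nogo}. Associativity will force a certain intersection class to factor, and we arrange that it does not.

Put $m=p+1$ and $n=4m$. Let $G$ be the finite \'etale group scheme over $\bF_p$ of affine maps $z\mapsto\lambda z+b$ with $\lambda^m=1$ and $b^{p^2}=b$. Thus $G(k)=\bF_{p^2}\rtimes\mu_m$. It acts on $\bP^{n+1}$ by
\[
[z:u_0:\dots:u_n]\mapsto[\lambda z+bu_0:u_0:\dots:u_n].
\]
Let $Y$ be the blow-up along the orbit of $[0:1:0:\dots:0]$. Over $k$ it has exceptional divisors $E_b$ for $b\in\bF_{p^2}$. Let $G$ act on $X=Y^3$ in this way on the first two factors, and through the automorphism $(\lambda,b)\mapsto(\lambda^p,b^p)=(\lambda^{-1},b^p)$ on the third. Put $\sX=[X/G]$. It has dimension $d=3n+3$ and the geometric properties listed in the theorem.

\begin{proof}[Proof of Theorem \ref{nogo}]
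We work over $k$ and divide all degrees by two.

\emph{The sectors.} The nontrivial $p$-regular classes of $G$ are represented by $\lambda=\zeta_m^j$ for $0<j<m$, and each has centralizer $\mu_m$. The fixed locus of such an element on $Y$ consists of two isolated points and the strict transform $D$ of $\{z=0\}$. The latter is the blow-up of $\bP^n$ at a point. So $Z=D^3$ is a component of the fixed locus on $X$. Its normal eigenvalues are $\lambda,\lambda,\lambda^{-1}$, so its age is $1+j/m$. Every other component has codimension at least $n+1$, and hence age greater than $4$.

Put $R=H^*(\ov\sX)=H^*(X)^G$ and $R_Z=H^*(Z)$. Let $x_j$ be the unit class of the sector $(Z,\zeta_m^j)$. In degrees at most $4$,
\[
H^*_{CR}(\ov\sX)=R\oplus\bigoplus_{j=1}^{m-1}R_Z\,x_j,\qquad\deg x_j=1+j/m .
\]
The ring $H^*(D)$ is generated by the hyperplane class $h$ and by $e=-E_0|_D$. Both are restrictions of invariant classes on $Y$, since $E_b|_D=0$ for $b\ne0$. So $R\to R_Z$ is surjective. In degrees below $n$, the ring $R_Z$ agrees with $\bigotimes_{i=1}^3\Ql[h_i,e_i]/(h_ie_i)$.

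\emph{A factorization.} Suppose that $*$ is a product as in the theorem. As $m\ge3$, the grading forces
\[
x_1*x_1=\beta x_2,\qquad x_2*x_{m-1}=\beta'x_1,\qquad x_1*x_{m-1}=w,
\]
with $\beta\in R_Z^1$, $\beta'\in R_Z^2$ and $w\in R^3$. Lift $\beta$ to $R$ and compare the two bracketings of $x_1*x_1*x_{m-1}$. This gives $\beta\beta'=w|_Z$.

We next find $w$. For $r\in R^{3n}$ we have $rw=(rx_1)*x_{m-1}$, which vanishes if $r|_Z=0$. Since $R_Z^{3n}$ is a line, Poincar\'e duality in $R$ gives $w=\kappa\sum_{b\in\bF_{p^2}}[bZ]$ for a scalar $\kappa$. If $r|_Z\ne0$, then $rx_1$ pairs nontrivially with a class of the complementary degree $2-1/m$. That degree is spanned by $x_{m-1}$, so $\kappa\ne0$.

The translate $bD$ has the class of a hyperplane minus $E_b$. It restricts on $D$ to $h+e$ if $b=0$, and to $h$ otherwise. Therefore $\beta$ divides
\[
\omega=(h_1+e_1)(h_2+e_2)(h_3+e_3)+(p^2-1)\,h_1h_2h_3 .
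\]

\emph{The contradiction.} For each $i$, send one of $h_i,e_i$ to a variable $t_i$ and the other to zero. Each of these eight substitutions sends $\omega$ to a nonzero multiple of $t_1t_2t_3$. So each sends $\beta$ to a multiple of a single $t_i$. If $\beta$ involved generators with two different indices, some substitution would retain both. Hence $\beta$ is pulled back from one factor of $Z$, and by the symmetry of $\omega$ we may assume it is the first.

The K\"unneth component of $\beta\beta'$ of multidegree $(1,1,1)$ then has the form $\beta\otimes\beta''$. But
\[
\omega=(h_1+e_1)\otimes(h_2+e_2)(h_3+e_3)+(p^2-1)\,h_1\otimes h_2h_3
\]
is a tensor of rank two. This is a contradiction.
\end{proof}

\section{Appendix}

We give here the three proofs which were postponed.

\begin{proof}[Proof of Lemma \ref{HW}]
We may assume that $M$ is a representation over a finite field $\kappa\subset k$, since all the numbers involved are unchanged by extension of scalars. The bundle $E_M$ becomes trivial on a connected finite \'etale Galois cover of $\sC$. So it has degree zero, and $h^0(E_M)=\dim M^\Gamma$. The Riemann-Roch theorem for twisted curves \cite[Thm.~7.2.1]{AGV}, which applies because the indices are prime to $p$, gives $\chi(E_M)=\dim M-a(M)$. This is the formula in (1).

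Let $\Phi$ be the endomorphism of $E_M=M\otimes_\kappa\sO_\sC$ which raises functions to the power $\#\kappa$. There is an exact sequence of \'etale sheaves
\[
0\to M\to E_M\xrightarrow{\Phi-1}E_M\to0 .
\]
The spaces $H^i(\sC,E_M)$ are finite-dimensional, and vanish for $i\ge2$ because $\sC$ is tame. On each of them $\Phi-1$ is surjective, and the $\kappa$-dimension of its kernel is the dimension of the part on which $\Phi$ is bijective. So $H^2(\sC,M)=0$, and $h^1(E_M)-\dim H^1(\sC,M)$ is the dimension of the nilpotent part of $H^1(\sC,E_M)$.

The kernel of $\Gamma\to\pi_1(\sC)$ is generated by pro-$p'$ subgroups. Hence $H^1(\Gamma,M)=H^1(\pi_1(\sC),M)=H^1(\sC,M)$. Since $\dim Z^1(\Gamma,M)=\dim M/M^\Gamma+\dim H^1(\Gamma,M)$, the number $\delta(M)$ is the dimension of the nilpotent part. In particular it is nonnegative.

Finally, $H^2(\pi_1(\sC),M)$ injects into $H^2(\sC,M)=0$. As $\Gamma$ is the limit of the groups $\pi_1(\sC)$, we get $H^2(\Gamma,M)=0$. So $\dim H^0-\dim H^1$ is additive in exact sequences, and hence so is $\delta$.
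\end{proof}

\begin{proof}[Proof of Lemma \ref{moduli}]
The stack $\sK$ is a union of open substacks of Hom-stacks relative to the coarse space of $\sX$. So it is algebraic by \cite[Thm.~1.1]{Ol1}, and its other properties can be checked over $k$.

Let $(x,g,h)$ be a tame triple over a connected $k$-scheme $S$. It determines a finite quotient $L$ of $\Pi$, and hence a connected pointed $L$-cover $D\to\bP^1$. We have $[D/L]=\ov\sC_{\mathbf r}$, where $\mathbf r$ lists the orders of $g$, $h$ and $gh$. The composite
\[
[D/L]\times S\to BL\times S\to\ov\sX
\]
is an object of $\ov\sK$ with the stated evaluations.

To see that this functor is an equivalence we may work in a chart $[U/G]$. A map $\ov\sC_{\mathbf r}\times S\to[U/G]$ is a $G$-torsor together with an equivariant map to $U$. By proper base change, the torsor is pulled back from $\ov\sC_{\mathbf r}$ \'etale locally on $S$. After a trivialization over the base point, it corresponds to a unique locally constant family of homomorphisms $\rho:\pi_1(\ov\sC_{\mathbf r})\to G$. The map is representable exactly when each $\rho(\gamma_i)$ has order $r_i$.

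Let $L$ be the image of $\rho$ and $D$ the corresponding connected cover. The map to $U$ amounts to an $L$-equivariant map $D\times S\to U$. As $U$ is affine and $H^0(D,\sO_D)=k$, this is the same as a map $S\to U^L$. Changing the trivialization gives the action of $G$. So both stacks are $[\bigsqcup_{\rho}U^{\rho(\Pi)}/G]$, and the functor is the identity in this description.
\end{proof}

\begin{proof}[Proof of Lemma \ref{PF}]
Consider either product. By (2), the square of the matrix of multiplication by $\sum_ax_a$ has positive entries. By the Perron-Frobenius theorem, this matrix has a unique eigenform $\chi$ which is positive on the basis and has $\chi(x_1)=1$, and its eigenspace is a line. The form $y\mapsto\chi(x_ay)$ lies on that line. So $\chi$ is a character, and it is the only character which is positive on the basis. The same uniqueness holds for the subalgebra of degree zero.

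Let $\tau$ be the coefficient of $x_1$. The pairing $\tau(yz)$ is perfect by (2). The element
\[
\sigma=\sum_a\frac{\chi(x_{\bar a})}{m^1_{a\bar a}}\,x_a
\]
satisfies $\tau(\sigma y)=\chi(y)$ for all $y$, and hence $y\sigma=\chi(y)\sigma$. If $x_a$ has degree $i$, taking components gives $x_a\sigma_0=\chi(x_a)\sigma_i$. So $\chi(\sigma_i)=\chi(\sigma_0)$. If $t$ is the number of degrees which occur in $V$, we conclude that
\begin{equation}\label{dimsum}
\sum_a\frac{\chi(x_a)\chi(x_{\bar a})}{m^1_{a\bar a}}=t\sum_{\deg x_a=0}\frac{\chi(x_a)\chi(x_{\bar a})}{m^1_{a\bar a}} .
\end{equation}

Now let $\chi$ and $\chi'$ be the positive characters of $\circ$ and $\circ'$. Multiplication by $x_a$ is a nonnegative matrix with a positive eigenform, so its spectral radius is the value of the character on $x_a$. By (1), $\chi'(x_a)\le\chi(x_a)$ for all $a$. By (3) and uniqueness, equality holds in degree zero. Then \eqref{dimsum} forces equality for all $a$. Hence $\sum_c(m^c_{ab}-m'^{\,c}_{ab})\chi(x_c)=0$. Every term is nonnegative, so $m'^{\,c}_{ab}=m^c_{ab}$.
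\end{proof}

\end{document}
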